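\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\BB}{\mathcal B}
\newcommand{\NN}{\mathcal N}
\newcommand{\HH}{\mathcal H}
\newcommand{\E}{\mathsf E\,}
\newcommand{\A}{\mathsf A\,}
\newcommand{\X}{\mathsf X\,}
\newcommand{\Y}{\mathsf Y\,}
\newcommand{\G}{\mathsf G\,}
\newcommand{\F}{\mathsf F\,}
\newcommand{\U}{\mathrel{\mathsf U}}
\newcommand{\chS}{\mathit{checkState}}
\newcommand{\chP}{\mathit{checkPath}}
\newcommand{\toLTL}{\mathit{toLTL}_{\mathcal K}}
\newcommand{\update}{\mathit{update}}
\newcommand{\val}{\mathit{val}}
\newcommand{\qd}{\mathit{qd}}
\newcommand{\goto}[1]{\xrightarrow{#1}}

\begin{document}
\title{A short correctness proof for CTL$^*$ model checking of data-aware dynamic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A short correctness proof for CTL$^*$ model checking}
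\institute{}
\maketitle

\begin{abstract}
Data-aware dynamic systems with arithmetic (DDSAs) model processes whose steps read and write numeric variables. Felli, Montali, and Winkler gave a procedure that takes a DDSA and a CTL$^*$ property over finite traces, and returns constraints describing where the property holds. Their main theorem says that the result is exact whenever the procedure terminates. Its proof rests on nine lemmas and an intermediate theorem.

We prove the same theorem, for the same procedure, from two short lemmas. Each automaton state and each product node is interpreted by the possible remainders of a run, including the empty remainder, so that only single steps have to be checked. We also recover the decidability results for monotonicity and integer periodicity constraints, both from one symmetry argument.
\end{abstract}

\section{Introduction}

A process that handles numeric data has infinitely many configurations. Many natural requirements on it, such as the possibility of completing a task whatever has happened so far, are branching-time properties. Verification must therefore treat nested path quantifiers symbolically.

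\begin{example}\label{exa:progress}
A progress indicator $x\in\mathbb Q$ can be modeled with a single control state, which is final, and a loop with guard $x^r<x^w\wedge x^w\leq 1$. Here $x^r$ is the old value and $x^w$ the new one. The property $\A\G\E\F(x=1)$ says that completion always remains possible, and it holds iff initially $x\leq 1$. The property $\E\X(x=1)$ holds iff initially $x<1$.
\end{example}

Felli, Montali, and Winkler~\cite{FMW} compute such conditions for data-aware dynamic systems with arithmetic (DDSAs) and CTL$^*$ over finite traces (CTL$^*_f$). Their procedure translates a path formula into an automaton and explores a symbolic product of this automaton with the system. Their main theorem~\cite[Thm.~2]{FMW} states that the output is correct whenever it is defined. The proof matches up concrete runs, symbolic runs, history constraints, product paths, and accepted words with and without end markers. Five of its lemmas concern the automaton alone.

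We show that these correspondences can be dispensed with. Instead of describing how a node was reached, we describe how a run can be finished from it. Our contributions are the following.
\begin{enumerate}
\item One lemma (Lem.~\ref{lem:nfa}) replaces the five about the automaton~\cite[Lems.~2, 7--10]{FMW}. We let all formulas be false on the empty trace. A single identity between truth values then gives soundness and completeness, and also shows that the end markers may be erased.
\item One recurrence (in Lem.~\ref{lem:product}) replaces the analysis of history constraints and product paths~\cite[Lems.~1, 4, 6, Thm.~1]{FMW}. The main theorem (Thm.~\ref{thm:main}) follows by one induction on the property.
\item The two decidability theorems~\cite[Thms.~3, 4]{FMW} follow by counting orbits. This avoids quantifier elimination results specific to the constraint class, such as the one taken from~\cite{Demri}.
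\end{enumerate}

Sec.~\ref{sec:background} fixes notation, and Sec.~\ref{sec:ltl} proves the two lemmas. Sec.~\ref{sec:mc} contains the main theorem and two termination criteria, and Sec.~\ref{sec:classes} treats the decidable classes. We take definitions from~\cite{FMW}, but none of its results. The only external result we use is that linear arithmetic is decidable and has effective quantifier elimination, which is needed to execute the procedure.

\paragraph{Related work.}
The procedure extends the linear-time method of~\cite{ada}, with an automaton based on~\cite{GMM}. Its bottom-up treatment of path quantifiers is classical~\cite{EL}. We are not aware of a proof of the main theorem other than the original one.

Viewing a state as a requirement on the remaining input is the idea behind partial derivatives~\cite{Antimirov} and formula progression~\cite{BK}. The closest predecessors of our Lem.~\ref{lem:nfa} are the one-step statements~\cite[Lem.~8]{FMW} and~\cite[Lem.~1]{WKMM}, in which the end marker is still present. Empty traces are used in~\cite{BGP,GMMM}. There, weak next and $\mathsf G$ are true on the empty trace, whereas our argument needs them to be false. Recent work on monitoring~\cite{GMW} also reasons about continuations, but keeps the markers and builds a different graph, by backward search. We reason backwards only in the proof and leave the forward procedure unchanged.

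Finite abstractions are a standard route to branching-time decidability~\cite{HMR}, and Gascon~\cite{Gascon} applies them to both of our constraint classes over infinite paths. Obtaining finiteness from orbits is standard in the theory of sets with atoms~\cite{BKL,KL}, from which we borrow the idea.

\section{Background}\label{sec:background}

Variables have sort $\mathbb Z$, $\mathbb Q$, or $\mathbb R$. An \emph{atom} is a linear equation or inequality within one sort, or a linear congruence over $\mathbb Z$ with a fixed positive modulus. A \emph{constraint} is a boolean combination of atoms. For effectively given constants, say rational ones, quantifiers can be eliminated and equivalence ($\equiv$) can be decided~\cite{KS,Presburger}. We therefore use quantifiers freely in constraints. Finite sets of variables are also read as tuples.

\subsection{Data-aware Dynamic Systems with Arithmetic}

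A \emph{DDSA} $\BB$ has a finite set $V$ of variables, a finite set $B$ of control states with final states $B_F\subseteq B$, and finitely many transitions $b\goto{a}b'$. Each action $a$ has a \emph{guard}, which is a constraint over two copies $V^r$ and $V^w$ of $V$. The formula $\Delta_a(V^r,V^w)$ is the conjunction of this guard with $v^w=v^r$ for all $v^w$ that do not occur in it. We omit the initial configuration, since all configurations are treated at once.

A \emph{configuration} $s=(b,\alpha)$ consists of a control state and an assignment to $V$. There is a \emph{step} from $(b,\alpha)$ to $(b',\alpha')$ if $\Delta_a(\alpha,\alpha')$ holds for some transition $b\goto{a}b'$. A \emph{trace} $\tau$ is any finite sequence of configurations. We write $|\tau|$ for its number of elements and $\eps$ for the empty trace. A \emph{final run} is a nonempty trace in which consecutive configurations are related by steps and the last control state is in $B_F$.

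\subsection{CTL$^*_f$}

State formulas $\chi$ and path formulas $\psi$ are given by
\[
\chi ::= \top\mid c\mid b\mid\chi\wedge\chi\mid\neg\chi\mid\E\psi
\qquad
\psi ::= \chi\mid\psi\wedge\psi\mid\neg\psi\mid\X\psi\mid\G\psi\mid\psi\U\psi,
\]
where $c$ is a constraint over $V$ and $b\in B$. We abbreviate $\F\psi=\top\U\psi$ and $\A\psi=\neg\E\neg\psi$, and write $\qd$ for the nesting depth of $\mathsf E$.

Boolean operators have their usual meaning. A configuration $(b,\alpha)$ satisfies $c$ iff $\alpha\models c$, it satisfies $b'$ iff $b=b'$, and it satisfies $\E\psi$ iff some final run starting in it satisfies $\psi$. Path formulas are evaluated on nonempty traces $s\tau$:
\[
\begin{array}{l@{\quad\text{iff}\quad}l}
s\tau\models\chi & s\models\chi,\\
s\tau\models\X\psi & \tau\neq\eps\text{ and }\tau\models\psi,\\
s\tau\models\G\psi & s\tau\models\psi\text{ and }(\tau=\eps\text{ or }\tau\models\G\psi),\\
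s\tau\models\psi\U\psi' & s\tau\models\psi'\text{ or }(s\tau\models\psi,\ \tau\neq\eps,\text{ and }\tau\models\psi\U\psi').
\end{array}
\]
This is the semantics of~\cite{FMW}, written with suffixes in place of positions.

A \emph{configuration map} $K$ assigns a constraint over $V$ to each control state, and $(b,\alpha)\models K$ means $\alpha\models K(b)$. The \emph{verification problem} for $\BB$ and $\chi$ is \emph{solvable} if one can compute a map that holds in the same configurations as $\chi$.

\section{LTL with Configuration Maps}\label{sec:ltl}

An \emph{LTL formula} is built from configuration maps by $\wedge$, $\neg$, $\mathsf X$, $\mathsf G$, and $\mathsf U$. It is evaluated as above, with $s\tau\models K$ iff $s\models K$. We add $\vee$ and the weak next operator $\mathsf Y$, where $s\tau\models\Y\psi$ iff $\tau=\eps$ or $\tau\models\psi$. Negations can then be pushed inwards by De Morgan's laws and
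\begin{gather*}
\neg\X\psi\equiv\Y\neg\psi,\qquad \neg\G\psi\equiv K_\top\U\neg\psi,\\
\neg(\psi\U\psi')\equiv\G\neg\psi'\vee(\neg\psi'\U(\neg\psi\wedge\neg\psi')),
\end{gather*}
where $K_\top$ is the constantly true map. A negated map is again a map. So, as in~\cite{FMW}, we take formulas in this section to be free of negation.

We recall the automaton of~\cite[App.~C]{FMW}. Its states are LTL formulas and three special symbols $\top$, $\bot$, and $q_e$, which do not occur inside formulas. In particular, the state $\top$ differs from the formula $K_\top$. The edges come from a function $\delta$ that returns pairs $(q',\varsigma)$. Here $q'\neq q_e$ is a state, and $\varsigma$ is a set of maps and \emph{markers} $\lambda$ (``last position'') and $\neg\lambda$. For $\odot\in\{\wedge,\vee\}$:
\begin{align*}
\delta(\top)&=\{(\top,\emptyset)\},\qquad \delta(\bot)=\{(\bot,\emptyset)\},\\
\delta(K)&=\{(\top,\{K\}),\ (\bot,\emptyset)\},\\
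\delta(\X\eta)&=\{(\eta,\{\neg\lambda\}),\ (\bot,\{\lambda\})\},\\
\delta(\Y\eta)&=\{(\eta,\{\neg\lambda\}),\ (\top,\{\lambda\})\},\\
\delta(\eta_1\odot\eta_2)&=\{(q_1\odot q_2,\ \varsigma_1\cup\varsigma_2)\mid (q_i,\varsigma_i)\in\delta(\eta_i)\text{ for }i=1,2\},\\
\delta(\G\eta)&=\delta\big(\eta\wedge(\X\G\eta\vee\Y\bot)\big),\\
\delta(\eta_1\U\eta_2)&=\delta\big(\eta_2\vee(\eta_1\wedge\X(\eta_1\U\eta_2))\big).
\end{align*}
The auxiliary expression $\Y\bot$ holds on $s\tau$ iff $\tau=\eps$, and $\delta(\Y\bot)$ is the set called $\delta_\lambda$ in~\cite{FMW}. The recursion is well-founded because it stops at $\mathsf X$ and $\mathsf Y$. Each $q_1\odot q_2$ is simplified by the laws of bounded distributive lattices to $\top$, $\bot$, or a formula in a fixed normal form.\footnote{The simplification rules are left implicit in~\cite{FMW}. Our correctness proof allows any rules that preserve truth on all traces, including $\eps$ as defined below. Some restriction is necessary: rewriting $K\vee\neg K$ to $\top$ would make the automaton for $\X K\vee\X\neg K$ accept one-element traces.}

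\begin{definition}
The automaton $\NN_\psi$ has initial state $\psi$ and final states $Q_F=\{\top,q_e\}$. For $q\neq q_e$, each $(q',\varsigma)\in\delta(q)$ with at most one marker gives the edge
\[
q\goto{w}q'\ \text{ if }\lambda\notin\varsigma,\qquad\qquad
q\goto{w}q_e\ \text{ if }\lambda\in\varsigma\text{ and }q'=\top,
\]
where $w$ is $\varsigma$ with the marker erased. There are no other edges. The state set $Q$ consists of $Q_F$ and all states reachable from $\psi$.
\end{definition}

The set $Q$ is finite, as its formulas are normal forms of $\wedge,\vee$-combinations of subformulas of $\psi$. For a label $w$, let $w(b)=\bigwedge_{K\in w}K(b)$, and write $(b,\alpha)\models w$ if $\alpha\models w(b)$.

We now give every state a meaning on every trace. The state $\top$ holds on all traces, $\bot$ on none, and $q_e$ only on $\eps$. \emph{Every LTL formula is false on $\eps$}, even one that starts with $\mathsf G$ or $\mathsf Y$. As there is no negation, $\wedge$ and $\vee$ keep their truth tables on $\eps$, so simplification preserves truth on all traces. By this definition,
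\begin{equation}\label{eq:empty}
\eps\models q\quad\text{iff}\quad q\in Q_F.
\end{equation}

\begin{lemma}\label{lem:nfa}
Let $q\in Q$, let $s$ be a configuration, and let $\tau$ be a possibly empty trace. Then $s\tau\models q$ iff there is an edge $q\goto{w}q'$ with $s\models w$ and $\tau\models q'$.
\end{lemma}
\begin{proof}
For $q=q_e$ both sides are false, so let $q\neq q_e$. If $\tau\neq\eps$, let $M=\{\neg\lambda\}$. If $\tau=\eps$, let $M$ be either $\{\lambda\}$ or $\{\lambda,\neg\lambda\}$; we will use both choices. Put $S=M\cup\{K\mid s\models K\}$. Writing $[\cdot]\in\{0,1\}$ for truth values, define
\[
\val(q)=\{\,[\tau\models q']\ \mid\ (q',\varsigma)\in\delta(q),\ \varsigma\subseteq S\,\}.
\]
We show, following the recursion of $\delta$, that this set is nonempty and
\begin{equation}\label{eq:max}
\max\val(q)=[s\tau\models q].
\end{equation}
\begin{itemize}
\item We have $\val(\top)=\{1\}$, $\val(\bot)=\{0\}$, and $\val(K)=\{0,[s\models K]\}$.
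\item If $\tau\neq\eps$, then $\val(\X\eta)=\val(\Y\eta)=\{[\tau\models\eta]\}$. If $\tau=\eps$, the pair marked $\lambda$ contributes $0$ for $\mathsf X$ and $1$ for $\mathsf Y$, as required. The other pair can only contribute $[\eps\models\eta]=0$, which does not affect the maximum.
\item Since $\varsigma_1\cup\varsigma_2\subseteq S$ iff both $\varsigma_i\subseteq S$, we have $\val(\eta_1\odot\eta_2)=\{t_1\odot t_2\mid t_i\in\val(\eta_i)\}$. As $\odot$ is monotone, the maximum is $\max\val(\eta_1)\odot\max\val(\eta_2)$.
\item The clauses for $\mathsf G$ and $\mathsf U$ pass to an expression with the same truth value on $s\tau$.
\end{itemize}

Let $\tau\neq\eps$. Edges to $q_e$ can be ignored because $\tau\not\models q_e$. The other edges with $s\models w$ come exactly from the pairs with $\varsigma\subseteq S$, so (\ref{eq:max}) is the claim.

Let $\tau=\eps$. By (\ref{eq:empty}), the edges whose target holds on $\eps$ come exactly from the pairs $(\top,\varsigma)$ with at most one marker. If $s\tau\models q$, then (\ref{eq:max}) for $M=\{\lambda\}$ provides such a pair, whose maps all hold in $s$. Conversely, such a pair puts $1$ into $\val(q)$ for $M=\{\lambda,\neg\lambda\}$, so $s\tau\models q$ by (\ref{eq:max}).
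\qed
\end{proof}

\paragraph{Product Construction.}
For $b\in B$, let $\BB_b$ be $\BB$ with a new non-final control state $\underline b$ and one new transition from $\underline b$ to $b$. Its guard is true, so it leaves all variables unchanged. Product nodes carry formulas $\phi(V_0,V)$, where the copy $V_0$ of $V$ stores the initial values. For a further copy $U$, put
\[
\update(\phi,a)=\exists U.\ \phi(V_0,U)\wedge\Delta_a(U,V).
\]

\begin{definition}\label{def:product}
The \emph{product} $\NN^\psi_{\BB,b}$ is the graph generated from the node $p_0=(\underline b,\psi,V{=}V_0)$ by the following rule. Given a node $(d,q,\phi)$, a transition $d\goto{a}d'$ of $\BB_b$, and an edge $q\goto{w}q'$ of $\NN_\psi$, there is a successor $(d',q',\phi')$ with
\[
\phi'\equiv\update(\phi,a)\wedge w(d'),
\]
provided that this formula is satisfiable. Nodes that differ only by equivalent formulas are identified. A node $(d,q,\phi)$ is \emph{final} if $d\in B_F$ and $q\in Q_F$.
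\end{definition}

The next lemma holds whether or not the product is finite.

\begin{lemma}\label{lem:product}
Some final run from $(b,\alpha)$ satisfies $\psi$ iff $\alpha\models\exists U.\,\phi(V,U)$ for some final node $(d,q,\phi)$ of $\NN^\psi_{\BB,b}$.
\end{lemma}
\begin{proof}
Say that $\tau$ \emph{completes} $s$ if $s\tau$ is a final run of $\BB_b$. For a node $p=(d,q,\phi)$ and $m\geq0$, let
\[
W_m(p)=\{\alpha\mid\exists\beta,\tau\colon\ \phi(\alpha,\beta),\ \ |\tau|=m,\ \ \tau\text{ completes }(d,\beta),\ \ \tau\models q\}.
\]
We claim that
\begin{equation}\label{eq:rec}
W_{m+1}(p)=\bigcup\{W_m(p')\mid p'\text{ is a successor of }p\}.
\end{equation}
Split off the first configuration of the completing trace. Then $\alpha\in W_{m+1}(p)$ iff there are a transition $d\goto{a}d'$, an assignment $\beta'$, and a trace $\tau$ with $|\tau|=m$ that completes $(d',\beta')$, such that
\[
\exists\beta.\ \phi(\alpha,\beta)\wedge\Delta_a(\beta,\beta')
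\qquad\text{and}\qquad (d',\beta')\,\tau\models q.
\]
The left condition says that $(\alpha,\beta')$ satisfies $\update(\phi,a)$. By Lem.~\ref{lem:nfa}, the right one says that $\beta'\models w(d')$ and $\tau\models q'$ for some edge $q\goto{w}q'$. Together they say that, for some such edge, $\tau\models q'$ and $(\alpha,\beta')$ satisfies the formula $\phi'$ of Def.~\ref{def:product}. In that case $\phi'$ is satisfiable, so the successor $(d',q',\phi')$ exists. This proves (\ref{eq:rec}).

Every node is reachable from $p_0$, so iterating (\ref{eq:rec}) gives
\[
\bigcup\nolimits_{m\geq0}W_m(p_0)=\bigcup\nolimits_{p}W_0(p).
\]
These are the two sides of the lemma. On the left, the traces that complete $(\underline b,\alpha)$ are the final runs of $\BB$ from $(b,\alpha)$. On the right, $\eps$ completes $(d,\beta)$ iff $d\in B_F$. Hence by (\ref{eq:empty}), $W_0(p)$ is $\{\alpha\mid\exists\beta.\,\phi(\alpha,\beta)\}$ if $p$ is final, and empty otherwise.
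\qed
\end{proof}

\begin{example}
Take the system of Ex.~\ref{exa:progress}, with control state $b$, and $\psi=\X K$ for $K(b)=(x=1)$. Apart from nodes with automaton state $\bot$, the product is
\[
(\underline b,\ \X K,\ x=x_0)\ \to\ (b,\ K,\ x=x_0)\ \to\ (b,\ \top,\ x_0<1\wedge x=1).
\]
Calling these nodes $p_0,p_1,p_2$, we get $W_2(p_0)=W_1(p_1)=W_0(p_2)=\{\alpha\mid\alpha(x)<1\}$.
\end{example}

\section{Model Checking Procedure}\label{sec:mc}

The procedure of~\cite[Fig.~1]{FMW} consists of three mutually recursive functions.
\begin{itemize}
\item $\chS(\chi)$ returns a configuration map. For $\top$ or a constraint, it is the constant map with that value. For $b\in B$, it is true at $b$ and false elsewhere. For $\wedge$ and $\neg$, the connective is applied pointwise to the maps of the arguments. Finally, $\chS(\E\psi)=\chP(\psi)$.
\item $\toLTL(\psi)$ returns the LTL formula obtained from $\psi$ by replacing each outermost subformula $\chi'$ of the form $\top$, $c$, $b$, or $\E\eta$ with the map $\chS(\chi')$.
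\item $\chP(\psi)$ computes $\psi'=\toLTL(\psi)$ and returns the map
\[
b\ \mapsto\ \bigvee\big\{\exists U.\,\phi(V,U)\ \big|\ (d,q,\phi)\text{ is a final node of }\NN^{\psi'}_{\BB,b}\big\}.
\]
\end{itemize}
We call $\chS(\chi)$ \emph{defined} if all products built in this recursion are finite.

\begin{theorem}[{\cite[Thm.~2]{FMW}}]\label{thm:main}
Let $\BB$ be a DDSA and $\chi$ a state formula for which $\chS(\chi)$ is defined. Then a configuration $(b,\alpha)$ satisfies $\chi$ iff $\alpha\models\chS(\chi)(b)$.
\end{theorem}
\begin{proof}
We use induction on the size of $\chi$. The cases $\top$, $c$, $b$, $\wedge$, and $\neg$ are immediate from the definition of $\chS$. Let $\chi=\E\psi$. By the induction hypothesis, $\toLTL$ replaces state subformulas of $\psi$ with maps that hold in the same configurations. So $\psi$ and $\psi'=\toLTL(\psi)$ hold on the same final runs. The claim is now Lem.~\ref{lem:product} for $\psi'$.
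\qed
\end{proof}

\paragraph{Termination.}
By Thm.~\ref{thm:main}, the verification problem is solvable as soon as each product contains only finitely many inequivalent formulas. We give two sufficient conditions.

A \emph{symmetry} of $\BB$ and $\chi$ is a family $\pi$ of permutations, one for each sort, such that $\gamma\models e$ iff $\pi\circ\gamma\models e$ for all assignments $\gamma$ and all atoms $e$ in $\chi$ or in a guard. The symmetries form a group. Two assignments lie in the same \emph{orbit} if a symmetry maps one to the other.

\begin{corollary}\label{cor:orbits}
If the assignments to $V_0\cup V$ form finitely many orbits, then $\chS(\chi)$ is defined and the verification problem is solvable.
\end{corollary}
\begin{proof}
Up to equivalence, the procedure builds all its constraints from the atoms of $\chi$ and of the guards, and from equalities between variables. It uses only renaming, boolean operations, and quantification, all of which preserve invariance under symmetries. So each node formula defines a union of orbits. With $r$ orbits, a product has at most $(|B|+1)\cdot|Q|\cdot2^r$ nodes.
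\qed
\end{proof}

The second condition is the abstract criterion of~\cite{FMW}. We do not need it below, but include it with essentially its original argument. A \emph{history constraint} over a set $\Phi$ is obtained from $V{=}V_0\wedge\vartheta_0$ by applying $\phi\mapsto\update(\phi,a_i)\wedge\vartheta_i$ along a path of $\BB$ with actions $a_1,\dots,a_n$, where $n\geq0$ and each $\vartheta_i$ is a conjunction of members of $\Phi$. Let $\Phi_0$ consist of true, false, and the constraints in $\chi$. Let $\HH_k$ consist of the history constraints over the members of $\Phi_0\cup\dots\cup\Phi_k$ and their negations. Let $\Phi_{k+1}$ consist of the finite disjunctions of formulas $\exists U.\,\phi(V,U)$ with $\phi\in\HH_k$.

\begin{corollary}[{\cite[Cor.~1]{FMW}}]
If $\HH_k$ is finite up to equivalence for each $k<\qd(\chi)$, then the verification problem is solvable.
\end{corollary}
\begin{proof}
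Every call $\chP(\psi)$ has $k=\qd(\psi)<\qd(\chi)$. Working up to equivalence, we show by induction on $k$ that it terminates with values in $\Phi_{k+1}$. By the induction hypothesis, the maps in $\toLTL(\psi)$ take values in $\Phi_0\cup\dots\cup\Phi_k$. By Def.~\ref{def:product}, all node formulas then lie in $\HH_k$. So the products are finite, and the values returned lie in $\Phi_{k+1}$.
\qed
\end{proof}

\section{Decidability of DDSA Classes}\label{sec:classes}

We apply Cor.~\ref{cor:orbits} to two constraint languages. Let $L$ be the finite set of constants that occur in $\chi$ or in a guard.

\medskip\noindent
\textbf{Monotonicity constraints} (MCs) compare two variables or constants by one of $=,\neq,<,\leq,>,\geq$, over a domain $D\in\{\mathbb Q,\mathbb R\}$.

\begin{theorem}[{\cite[Thm.~3]{FMW}}]
If all atoms in $\chi$ and in the guards of $\BB$ are MCs, then the verification problem is solvable.
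\end{theorem}
\begin{proof}
Every increasing bijection of $D$ that fixes $L$ pointwise is a symmetry. Suppose that $\gamma$ and $\gamma'$ agree on the finitely many comparisons among $V_0\cup V\cup L$. Then $\gamma(v)\mapsto\gamma'(v)$, together with the identity on $L$, is a well-defined increasing map on a finite subset of $D$. Interpolate linearly between consecutive points, and extend by translations at both ends. This gives an increasing bijection of $D$, since all coefficients are rational if $D=\mathbb Q$. So $\gamma$ and $\gamma'$ lie in the same orbit, and Cor.~\ref{cor:orbits} applies.
\qed
\end{proof}

\noindent
\textbf{Integer periodicity constraints} (IPCs) are the atoms $x=y$, $x\equiv_k y+d$, $x\equiv_k d$, and comparisons of $x$ with $d$. Here $x$ and $y$ are integer variables, $d$ is a constant, and $\equiv_k$ is congruence modulo $k$.

\begin{theorem}[{\cite[Thm.~4]{FMW}}]
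If all atoms in $\chi$ and in the guards of $\BB$ are IPCs, then the verification problem is solvable.
\end{theorem}
\begin{proof}
Let $N$ be a positive common multiple of all moduli. Color each $z\in\mathbb Z$ by its residue modulo $N$ and the signs of $z-d$ for $d\in L$. There are finitely many colors, and every color-preserving permutation is a symmetry. Suppose that $\gamma$ and $\gamma'$ give each variable the same color and satisfy the same equalities between variables. Then $\gamma(v)\mapsto\gamma'(v)$ is a color-preserving injection on a finite set. Within each color class, it extends to a permutation of that class. So $\gamma$ and $\gamma'$ lie in the same orbit, and Cor.~\ref{cor:orbits} applies.
\qed
\end{proof}

Symmetries are chosen separately for each sort. Hence the same proofs cover systems and properties that combine MCs over $\mathbb Q$ and $\mathbb R$ with IPCs over $\mathbb Z$.

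\section{Conclusion}

The correctness of the procedure of Felli, Montali, and Winkler reduces to two identities about a single step: (\ref{eq:max}) for the automaton and (\ref{eq:rec}) for the product. Termination for their two decidable classes follows because the procedure preserves the symmetries of its input. Neither identity depends on arithmetic, so the proof of Thm.~\ref{thm:main} applies unchanged to guards over any fixed structure with decidable constraints and effective quantifier elimination. It would be interesting to see whether it also adapts to settings such as~\cite{GMW}, where the structure may grow along a trace.

\end{document}
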